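# Origin of the accumulation of Arnold tongues in the bi-parameter space of a non-ideal oscillator

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a Duffing oscillator driven by a DC motor with limited power supply. Simulations have shown its Arnold tongues accumulating at one point of the parameter plane, which was attributed to a saddle-node Hopf bifurcation. We prove that this bifurcation cannot occur in the model, and we establish a different mechanism. At an explicit codimension-2 point, the averaged equations have a first integral and a continuum of closed orbits with different frequencies. For large cubic stiffness and weak damping of the cart, we prove that infinitely many tongues focus at this point. We determine their shape and show that their tori change stability there. For almost all parameters in this regime, every tongue above the point has positive width and contains stable periodic orbits.

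**Keywords:** Arnold tongues; Non-ideal oscillators; Averaging; Invariant tori

## 1. Introduction

The periodic windows of dissipative systems often form regular patterns in a plane of two control parameters. The best known are shrimps [1] and Arnold tongues. Arnold [2] described how each tongue leaves a Neimark–Sacker curve from its own tip, provided that a resonant coefficient does not vanish. McGehee and Peckham [3] treated tongues as projections of surfaces of periodic points.

Such patterns also occur in non-ideal oscillators, whose vibration reacts on the motor that drives them. Kononenko [4] studied these systems by averaging. Dantas and Balthazar [5] proved existence and stability results for periodic orbits of a centrifugal vibrator. Nana Nbendjo and collaborators [6] analyzed the harmonic oscillations of a non-ideal Duffing oscillator.

In Reference [7], de Souza and collaborators computed Lyapunov exponents of a mass-spring-pendulum system in the plane of motor voltage and mass ratio. They found tongues that form period-adding sequences and accumulate at a single point, which they identified as a saddle-node Hopf bifurcation. To our knowledge, the accumulation has not been derived from the equations of motion.

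In this work, we give such a derivation. We first exclude the saddle-node Hopf bifurcation for all physical parameter values. Then, for large cubic stiffness and weak damping, we prove that the tongues focus at a point where the averaged system is integrable. We obtain formulas for the point and for the tongues. We also prove that the tongues are open for almost all parameters, without assuming that any resonant coefficient is nonzero.

Section 2 presents the model and the obstruction to the saddle-node Hopf bifurcation. Section 3 contains the main theorem and its proof. Section 4 gives the conclusions and the limits of the result.

## 2. Non-ideal Duffing oscillator

The model of [7] is a cart in a double-well potential, carrying a pendulum (the rotor) turned by a motor. The displacement $x$ and the angle $\varphi$ obey

$$\ddot x+\beta_1\dot x-x+\gamma x^3=-\varepsilon\,\frac{d^2}{dt^2}\sin\varphi, \tag{1}$$

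$$\ddot\varphi+\beta_2\dot\varphi+\Omega^2\sin\varphi=\alpha-\ddot x\cos\varphi. \tag{2}$$

Here $\beta_1,\beta_2,\gamma>0$. The control parameters are the voltage $\alpha$ and the mass ratio $\varepsilon\in(0,1)$.

**Proposition 1.** *No equilibrium of (1)–(2) has a nonzero purely imaginary eigenvalue. No periodic orbit has all three nontrivial multipliers on the unit circle. Hence neither can undergo a saddle-node Hopf bifurcation.*

*Proof.* After multiplying (2) by $\varepsilon$, we have Lagrange equations with mass and damping matrices

$$M=\begin{pmatrix}1&\varepsilon\cos\varphi\\ \varepsilon\cos\varphi&\varepsilon\end{pmatrix},\qquad C=\begin{pmatrix}\beta_1&0\\0&\varepsilon\beta_2\end{pmatrix}.$$

An eigenvalue $i\lambda$ of an equilibrium requires $(-\lambda^2M+i\lambda C+S)v=0$, with $S$ real symmetric and $v\neq0$. Multiplying by $v^*$ and taking the imaginary part gives $\lambda\, v^*Cv=0$, so $\lambda=0$.

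In positions and momenta, the divergence of the flow is

$$-\operatorname{tr}(CM^{-1})=-\frac{\beta_1+\beta_2}{1-\varepsilon\cos^2\varphi}<0.$$

By Liouville's formula, the product of the multipliers of any periodic orbit is less than 1. ∎

We next describe the rotor when the cart is at rest. For each $\omega>0$ there is one voltage $\alpha_0(\omega)$ with a running solution $\varphi=\Phi(\omega t)$, where $\Phi(\theta+2\pi)=\Phi(\theta)+2\pi$ and $\Phi'>0$ [8]. Its nontrivial Floquet exponent is $-\beta_2$. Its speed $v(\varphi)$ satisfies $(vv_\alpha)'+\beta_2v_\alpha=1$, so $v_\alpha>0$. Therefore $\alpha_0'>0$, and $\Phi$ is analytic in $(\omega,\beta_2,\Omega^2)$.

We write $\langle\cdot\rangle$ for the mean over $\theta$ and normalize $\langle\Phi-\theta\rangle=0$. Near the running solution, $\theta$ extends to the asymptotic phase [9]. To first order, a small torque adds $Z(\theta)$ times that torque to $\dot\theta$, where $Z$ is the periodic solution of

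$$\omega^2Z''-\beta_2\omega Z'+\Omega^2Z\cos\Phi=0,\qquad \langle Z\rangle=1/\alpha_0'. \tag{3}$$

At the natural frequency $\omega=\sqrt2$ of a well, we define

$$s=2i\langle e^{-i\theta}\sin\Phi\rangle,\qquad g=2\langle e^{-i\theta}Z\cos\Phi\rangle,\qquad s/g=A(1-i\chi), \tag{4}$$

with $A$ and $\chi$ real. For $\Omega=0$ we have $s=1$, $g=1/\beta_2$, $A=\beta_2$ and $\chi=0$.

**Lemma 2.** *If $4\Omega^4\le2+\beta_2^2$, then $g\ne0$ and $A>0$. This includes the values $\beta_2=1.5$, $\Omega=1$ of [7].*

*Proof.* Put $u=\Phi-\theta$, $Z=\langle Z\rangle(1+\zeta)$ and $\|u\|^2=\langle u^2\rangle$. By hypothesis, $m^2=\Omega^4/(4+2\beta_2^2)\le1/8$. Comparing Fourier coefficients in the equations for $\Phi$ and $Z$ gives

$$\|u\|\le\|u'\|\le m,\qquad \|\zeta\|^2\le m^2(1+\|\zeta\|^2).$$

Thus $\|\zeta\|^2\le1/7$, and the second Fourier coefficient of $u$ satisfies $|\hat u_2|\le1/8$.

Since $|e^{iu}-1-iu|\le u^2/2$, both $s$ and $2\langle e^{-i\theta}\cos\Phi\rangle$ differ from 1 by at most $\|u\|^2+|\hat u_2|\le1/4$. Bessel's inequality then gives

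$$|g/\langle Z\rangle-1|\le\tfrac14+\sqrt{2/7}<\tfrac45.$$

Hence $|\arg(s/g)|\le\arcsin\frac14+\arcsin\frac45<\pi/2$. ∎

## 3. Arnold tongues and their accumulation point

Degenerate bifurcations can organize families of tongues. Chenciner [10] studied the Neimark–Sacker bifurcation with vanishing first Lyapunov coefficient. Broer and collaborators [11] analyzed resonances near the saddle-node Hopf bifurcation. Cândido and Novaes [12] obtained invariant tori from Hopf bifurcations of averaged systems. In our case, the averaged system has a whole annulus of closed orbits at one parameter point.

We fix $\beta_2$ and $\Omega$ with $g\neq0$ and $A>0$. We put $\kappa=\gamma^{-1/2}$ and $h=|g|^2/(6\gamma)$, and replace $(\alpha,\varepsilon,\beta_1)$ by $(\sigma,F,b)$:

$$\alpha=\alpha_0(\omega),\quad \omega=\sqrt2\,(1+h\sigma),\qquad \varepsilon=\frac{\beta_1F}{3\gamma A},\qquad \beta_1=2\sqrt2\,hb. \tag{5}$$

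The accumulation point $P_*$ will be $(\sigma,F)=(1-b\chi,1)$, that is,

$$\alpha_*=\alpha_0\!\left(\sqrt2+\frac{|g|^2}{3\sqrt2\,\gamma}-\frac{\chi\beta_1}{2}\right),\qquad \varepsilon_*=\frac{\beta_1}{3\gamma A}. \tag{6}$$

The rotation number is the mean number of cycles by which the cart falls behind per turn of the rotor. On a $p/q$ orbit, with $p/q$ in lowest terms, the rotor turns $q$ times while the cart oscillates $q-p$ times. The $p/q$ tongue of a family of tori is the set of parameters at which the torus has this rotation number.

Fix $0<\delta<1/3$, and let $\mathcal R$ be the rectangle $\delta\le\nu\le1-2\delta$, $1-\delta\le F\le2$. All constructions below extend to slightly larger domains.

**Theorem 3.** *There is $b_0>0$ such that, for each $0<b\le b_0$, there is an analytic function on $\mathcal R$,*

$$\Sigma(\nu,F)=1-b\chi+(F-1)\big(\nu+1-F+O(b)\big), \tag{7}$$

*for which the following holds. Fix $0<\eta<\delta$ and an integer $p_0$, and let $\gamma$ be sufficiently large.*

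*(a) At $\sigma=\Sigma(\nu,F)$, with $|F-1|\ge\eta$, system (1)–(2) has a normally hyperbolic invariant two-torus with rotation number $h(\nu+O(\kappa))$. It is attracting for $F>1$ and of saddle type for $F<1$.*

*For every rational $p/q\in[\delta h,(1-2\delta)h]$, the tongue meets each such line $F=\mathrm{const}$ in a segment, possibly a single point, on which*

$$\sigma=\Sigma\!\left(\frac{p}{qh},F\right)+O(\kappa), \tag{8}$$

*uniformly in $p/q$.*

*(b) If $p\le p_0$, the two halves of this tongue are joined by a continuous family of $p/q$ orbits satisfying (8) for $1-\delta\le F\le2$. This family passes within $O(\kappa)$ of $P_*$ in the $(\sigma,F)$ plane.*

*(c) Exclude a null set of $(\beta_2,\Omega)$, then a countable set of $b$, and then a countable set of $\gamma$. Every tongue in (a) then has positive width at all but finitely many $F\in[1+\eta,2]$. At all but finitely many points of each such segment, there is an asymptotically stable $p/q$ orbit.*

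All the curves (7) pass exactly through $P_*$. To leading order they are parabolas, and the slope $d\sigma/dF$ at $P_*$ is proportional to the rotation number.

We begin the proof by reducing the equations to a planar map.

**Lemma 4.** *Near the well $x=\kappa$, the return map $\mathcal P$ to $\theta=0$ has coordinates $z\in\mathbb C$, $N\in\mathbb R$ in which*

$$z\mapsto z+2\pi h\,\big(V(z)+O(\kappa)\big),\qquad N\mapsto e^{-\sqrt2\pi\beta_2}N+O(\kappa), \tag{9}$$

$$V(z)=\big[-b+i(\sigma-2\operatorname{Re}z+|z|^2)\big]z+bF(1+i\chi). \tag{10}$$

*The remainders are analytic for $|z|\le3$, $|N|\le1$ and bounded $(\sigma,F,b)$, including at $b=0$ and $\kappa=0$. For $b=0$, the map preserves $|z|$.*

*Proof.* With $x=\kappa(1+\kappa y)$, Equation (1) becomes

$$\ddot y+2y+3\kappa y^2+\kappa^2y^3=Q,\qquad Q=-\beta_1\Big(\dot y+\frac F{3A}\frac{d^2}{dt^2}\sin\varphi\Big). \tag{11}$$

The free oscillator has an analytic Birkhoff coordinate $a=y-i\dot y/\sqrt2+O(\kappa)$, whose modulus is a function of the energy. For a restoring force $\omega_0^2y+c_2y^2+c_3y^3$, the classical frequency shift is

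$$\Big(\frac{3c_3}{8\omega_0}-\frac{5c_2^2}{12\omega_0^3}\Big)|a|^2.$$

Since $Q=O(b\kappa^2)$, we obtain

$$\dot a=i\sqrt2\,\big(1-\tfrac34\kappa^2|a|^2\big)a-\frac{i}{\sqrt2}Q+O(\kappa^3).$$

For the rotor, we use the asymptotic phase $\theta$ and the linearizing transverse coordinate, written as $\kappa N$. The torque from the cart is $-\kappa^2\ddot y\cos\varphi$, so

$$\dot\theta=\omega+2\kappa^2Z\cos\Phi\,\operatorname{Re}a+O(\kappa^3),\qquad \dot N=-\beta_2N+O(\kappa).$$

Put $a=\xi e^{i\theta}$. Then $\dot\xi=O(\kappa^2)$. Up to $O(\kappa^3)$, the change of $\xi$ in one turn is $2\pi/\sqrt2$ times the mean of $\dot\xi$ at fixed $\xi$. By (4), this mean is

$$-\frac{\beta_1}2\xi-i\Big[\omega-\sqrt2+\frac{3\sqrt2}4\kappa^2|\xi|^2+\kappa^2\operatorname{Re}(\bar g\xi)\Big]\xi-\frac{\beta_1Fs}{3\sqrt2A}.$$

Substituting $\xi=-\frac{\sqrt2}3\,g\bar z$ gives (9)–(10). For $b=0$ we have $Q=0$, so $|a|$ is constant. ∎

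We use the persistence theorem for normally hyperbolic invariant manifolds [13,14]. A compact $k$-normally hyperbolic manifold persists under $C^k$-small perturbations, depends $C^k$-smoothly on parameters, and contains all full orbits that stay in a fixed neighborhood. If it has a boundary, it persists as a locally invariant manifold.

Applied to $N=0$ at $\kappa=0$, this gives an attracting graph $N=O(\kappa)$. On it, $\mathcal P$ reduces to

$$f(z)=z+2\pi h\,\big(V(z)+O(\kappa)\big), \tag{12}$$

with the remainder controlled in any fixed $C^k$ norm, including parameter derivatives.

The term $-2\operatorname{Re}z$ in (10) is the reaction of the cart on the motor. Without it, $V$ has divergence $-2b$ and no closed orbit. With it, $V$ is integrable at $P_*$.

**Lemma 5.** *At $P_*$, for every $b$, the equation $z'=V(z)$ has the first integral*

$$H=|z|^2+2b\operatorname{Im}\big[(1-i\chi)\log(1-z)\big],\qquad |z|<1. \tag{13}$$

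*Proof.* Put $w=z-1$. At $P_*$ we have $V=-b(1+i\chi)w+i|w|^2z$. Therefore

$$(|z|^2)'=-2b\operatorname{Re}[(1+i\chi)w\bar z],\qquad \operatorname{Im}\Big[(1-i\chi)\frac{w'}w\Big]=\operatorname{Re}[(1-i\chi)\bar wz].$$

The two real parts are equal, so $H'=0$. ∎

This is an integral of the classical Darboux type. We now follow its closed level curves away from $P_*$.

**Lemma 6.** *For small $b>0$, the field $V$ has a family of closed orbits indexed by the frequency $\nu\in[\delta,3/2]$ and the amplitude $r\in[0,\sqrt{4-2\nu}]$. They occur at parameters $(\sigma,F)$ that are analytic in $(\nu,r,b)$.*

*(i) For $(\nu,F)\in\mathcal R$, they occur at $\sigma=\Sigma(\nu,F)$ of the form (7). They are hyperbolic for $F\neq1$, attracting for $F>1$ and repelling for $F<1$.*

*(ii) Where $F\ge6/5$, they are hyperbolic and attracting for $r>0$, and $r=0$ is a nondegenerate supercritical Hopf bifurcation.*

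*Proof.* For $b=0$ and $z=re^{i\psi}$, the equations are

$$r'=0,\qquad\psi'=D-2r\cos\psi,\qquad D=\sigma+r^2.$$

If $D>2r$, the circle is a closed orbit with frequency $\nu=\sqrt{D^2-4r^2}$. On it, the time average of $\sin\psi$ is zero, and that of $2r\cos\psi$ is $D-\nu=4r^2/(D+\nu)$.

For $\sigma>0$, the origin continues to an equilibrium $z_0=O(b)$. The orbit of $z_0+r$ returns to the same ray after a time $T$, at a point $z_0+r(1+bR)$. Both $T$ and $R$ are analytic, including at $r=0$ and $b=0$. Integrating

$$(|z|^2)'=-2b|z|^2+2bF(\operatorname{Re}z+\chi\operatorname{Im}z)$$

along the unperturbed circle gives, at $b=0$,

$$T=\frac{2\pi}{\sqrt{D^2-4r^2}},\qquad R=T\left(\frac{2F}{D+\sqrt{D^2-4r^2}}-1\right). \tag{14}$$

Closed orbits of frequency $\nu$ are the solutions of $R=0$, $T=2\pi/\nu$. For $b=0$ these equations give $D=2F-\nu$ and

$$r^2=F(F-\nu),\qquad \sigma=1+(F-1)(\nu+1-F). \tag{15}$$

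Our range of $r$ corresponds to $\nu\le F\le2$. There $\sigma=\nu+(F-\nu)(2-F)\ge\delta$, as required for $z_0$. At $b=0$ we also have $T_\sigma\ne0$, $T_F=0$ and $R_F>0$. The implicit function theorem therefore gives the family for small $b$.

On $\mathcal R$, the amplitude is bounded away from zero. By (15), we can use $F$ in place of $r$, which defines $\Sigma$. At $P_*$, the level curves of $H$ are closed orbits with frequencies $1-r^2+O(b)$. These frequencies cover $[\delta,1-2\delta]$. By local uniqueness, $\Sigma(\nu,1)=1-b\chi$ for every $\nu$. Thus $\Sigma-1+b\chi$ is divisible by $F-1$, and (15) gives (7).

The multiplier of the closed orbit is $1+brR_r$. Differentiating $R=0$ at fixed $F$ gives

$$R_r\,r_\nu=-R_\sigma\Sigma_\nu.$$

Here $r_\nu<0$, $R_\sigma<0$ and $\Sigma_\nu=(F-1)(1+O(b))$. Hence $R_r$ has the sign of $1-F$, which proves (i).

The return map of a weak focus has no quadratic term, so $R_r/r$ is analytic along the whole family. By (14),

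$$\frac{R_r}r=-\frac{2T(F-1)}{F\nu}+O(b).$$

Together with $R_F>0$, this proves (ii). ∎

*Proof of Theorem 3(a).* The map (12) is an Euler step for $V$ with relative error $O(\kappa)$. By Gronwall's inequality, applied also to the variational equations, $f^j$ is $O(\kappa)$-close in $C^k$ to the flow of $V$ at time $2\pi hj$, as long as $hj$ is bounded.

Take $j=\lfloor1/h\rfloor$. A compact family of hyperbolic cycles of $V$ then persists as a family of invariant circles of $f^j$. By local uniqueness, the circles are invariant under $f$. Their suspensions are the tori, and Lemma 6(i) gives their stability.

Use the asymptotic phase $\psi$ of the cycle of $V$ as the coordinate on each circle. The circle map is

$$\psi\mapsto\psi+2\pi h\,\big(\nu+O(\kappa)\big), \tag{16}$$

with the remainder controlled in $C^1$, including parameter derivatives. Its derivative in $\nu$ is positive. The rotation number is therefore continuous and nondecreasing in $\nu$, and equals $h(\nu+O(\kappa))$. The intermediate value theorem gives the segments and (8). ∎

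*Proof of Theorem 3(b).* Put $\nu=p/(qh)$. Since $p\le p_0$, the map $f^q$ is $O(\kappa)$-close in $C^2$ to the flow of $V$ at time $2\pi p/\nu$.

For each $F$, we ask that $z_0+r$ be a fixed point, with unknowns $(r,\sigma)$. For the flow, the orbit of Lemma 6 solves this problem. Its multiplier is positive, so the linearized conditions for $p$ revolutions are equivalent to $dR=dT=0$. The matrix $\partial(R,T)/\partial(r,\sigma)$ is invertible, because $\partial(R,T)/\partial(\sigma,F)$ is invertible and $\partial F/\partial r\ne0$ at fixed $\nu$. This holds on all of $\mathcal R$, including $F=1$.

The solution therefore persists for $f^q$, continuously in $F$, with error $O(\kappa)$. For $|F-1|\ge\eta$, the orbit stays near the cycle and hence lies on the invariant circle. ∎

Averaging alone does not prove (c), since all points of a resonant circle could be periodic. We exclude this by a calculation at the tip of each tongue, followed by analytic continuation on a resonance surface in the sense of [3].

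Near the Hopf points of Lemma 6(ii), $\mathcal P$ has a fixed point, whose $z$-coordinate we again call $z_0$. Its two slow multipliers are $\exp[2\pi h(b\lambda\pm i\tilde\nu)]$. By (14),

$$\lambda=F/\sigma-1+O(b+\kappa),\qquad\tilde\nu=\sigma+O(b+\kappa). \tag{17}$$

The factor $b$ appears because $|z|$ is preserved at $b=0$. Thus $(\lambda,\tilde\nu)$ are analytic coordinates on the parameter plane for $0\le b\le b_0$. The tip of the $p/q$ tongue is the point $\lambda=0$, $\tilde\nu=p/(qh)$.

**Lemma 7.** *Fix a sufficiently small $p/q$. For almost every $(\beta_2,\Omega)$, there is $\kappa_1$ with $1.3<p/(qh)<1.4$ and the following property. At $\kappa=\kappa_1$, for all but finitely many $b\in(0,b_0]$, there are $p/q$ points with $\det(D\mathcal P^q-I)\ne0$ arbitrarily close to the fixed point, at parameters arbitrarily close to the tip.*

*Proof.* We first construct the resonance surface. Eliminate the contracting variable $N$ from $\mathcal P^q(z,N)=(z,N)$, and write $z_q$ for the first component of the image. With $z=z_0+re^{i\psi}$, the remaining equation is

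$$\log\frac{z_q-z_0}{z-z_0}=0.$$

The left side is analytic in $(r,\psi)$, including at $r=0$. Its real part vanishes for $b=0$, and we divide that part by $b$.

At the tip, a change of parameters changes $D\mathcal P^q$ on the slow eigenspace by multiplication by $2\pi qh(b\,d\lambda+i\,d\tilde\nu)$. For $b>0$, the derivative of our two equations in $(\lambda,\tilde\nu)$ at $r=0$ is therefore invertible. For $b=0$, after the division, it is triangular with diagonal entries $2\pi qh$.

We obtain an analytic solution $(\sigma,F)=\Pi(r,\psi,b)$ for small $r$ and $0\le b\le b_0$. Put $J=\det\partial\Pi/\partial(r,\psi)$. By implicit differentiation, $J\ne0$ implies $\det(D\mathcal P^q-I)\ne0$ when $r,b>0$. Since $J$ is analytic in $b$, it suffices to prove $J\not\equiv0$ at $b=0$.

For $b=0$, the variable $X=x/\kappa$ solves $\ddot X=X-X^3$. Its oscillations near $X=1$ have the form

$$X=1+Ee^{i\omega_ct}+\bar Ee^{-i\omega_ct}+O(|E|^2),\qquad \omega_c=\sqrt2\,(1-3|E|^2+\cdots).$$

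Our first equation says that the rotor, under the torque $-\kappa\ddot X\cos\varphi$, is locked at the mean speed $\hat\omega=q\omega_c/(q-p)$. This determines $\alpha$ and $\varphi$ by the implicit function theorem at $E=0$, since $\Phi$ is hyperbolic and $\alpha_0'\ne0$. This construction is analytic in $\kappa$ on the whole real line.

Our second equation is the energy balance for (11):

$$\oint\dot X^2dt=\frac{\kappa F}{3A}W,\qquad W=-\oint\dot X\,\frac{d^2\sin\varphi}{dt^2}\,dt. \tag{18}$$

Choose the time origin so that $\varphi-\hat\omega t$ has zero mean. This is a smooth change of coordinates on the resonance surface. A time shift by $2\pi/\hat\omega$ multiplies $E$ by a primitive $q$th root of unity. Hence $\alpha$ and $W$ are series in $|E|^2$, $E^q$ and $\bar E^q$:

$$\alpha=\mathrm{const}+\alpha_1|E|^2+\cdots,\qquad W=W_1|E|^2+\cdots+2\operatorname{Re}(W_qE^q)+\cdots.$$

Here $W_1\ne0$, because $F$ is finite at the tip. The left side of (18) depends only on $|E|$. It follows that

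$$\det\frac{\partial(\alpha,F)}{\partial(|E|,\arg E)}=c\,\alpha_1|E|^{q-1}\operatorname{Im}\big(W_qe^{iq\arg E}\big)+O(|E|^{q+1}),\qquad c\ne0.$$

Both $\alpha_1$ and $W_q$ are analytic in $\kappa\in\mathbb R$. If they are nonzero at $\kappa=0$, their zeros are isolated and we can choose $\kappa_1$.

At $\kappa=0$ the rotor is free, so $\alpha=\alpha_0(\hat\omega)$. Thus $\alpha_1=-3\omega\alpha_0'(\omega)\ne0$, where now $\omega=\sqrt2\,q/(q-p)$. The coefficient $W_q$ is a nonzero multiple of $X_q\,\overline{s_{q-p}}$. Here $X_q$ is the coefficient of $E^qe^{iq\omega_ct}$ in $X$, and $s_n=\langle e^{-in\theta}\sin\Phi\rangle$.

Setting $\bar E=0$ in the series for $X$ gives the exact complex solution

$$X=\frac{2+Ee^{i\sqrt2t}}{2-Ee^{i\sqrt2t}}.$$

Hence $X_q=2^{1-q}\ne0$.

It remains to consider $s_n$. The equation for $u=\Phi-\theta$ gives $\Omega^2s_n=d_n\hat u_n$, with $d_n=n^2\omega^2-i\beta_2n\omega$. Expanding in $\Omega^2$, we find $i\hat u_n=v_n(\Omega^2/2)^n+O(\Omega^{2n+2})$, where

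$$d_nv_n=\text{the coefficient of }Y^{n-1}\text{ in }\exp\sum_{k\ge1}v_kY^k.$$

Each $v_n$ is rational in $\beta_2$, and by induction it is positive at $\beta_2=0$. Thus $s_{q-p}$ is an analytic function of $(\beta_2,\Omega)$ that is not identically zero. Its zeros form a null set. ∎

*Proof of Theorem 3(c).* Fix $b$ outside the exceptional sets of Lemma 7. We first extend the attracting circles to the Neimark–Sacker curve, uniformly in $\kappa$. The argument is of the type used by Hofbauer and Iooss [15].

In (12), the nonlinear terms are $O(h)$, and the nonresonant divisors through degree four have size comparable to $h$. Normalization through degree four is therefore uniform in $\kappa$, and its coefficients tend to those of $V$. For $\lambda>0$ it gives

$$r\mapsto r\big[1+2\pi h\big(\ell(r_0^2-r^2)+O(r^4)\big)\big],\qquad \psi\mapsto\psi+2\pi h\big(\tilde\nu+\tau r^2+O(r^4)\big).$$

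Here $r_0$ is defined by the modulus of the multiplier. By Lemma 6(ii), $\ell$ has a positive lower bound. For $\lambda\le0$, the fixed point is locally attracting. For $\lambda>0$, all other nearby orbits enter the annulus $r=r_0(1+r_0\varrho)$, $|\varrho|\le1$, where

$$\varrho\mapsto\varrho+2\pi hr_0^2\big(-2\ell\varrho+O(r_0)\big),\qquad \psi\mapsto\psi+2\pi h\big(\tilde\nu+\tau r_0^2+O(r_0^3)\big).$$

The radial contraction, of order $hr_0^2$, dominates the remaining derivative terms, which are $O(hr_0^3)$. The graph transform gives a normally hyperbolic circle $\varrho=U(\psi,\tilde\nu)$ attracting the annulus, for all $r_0$ below a bound independent of $\kappa$.

Differentiating its invariance equation gives first $U_\psi=O(r_0)$ and then $U_{\tilde\nu}=O(1/r_0)$. The derivative of the circle map in $\tilde\nu$ is therefore $2\pi h(1+O(r_0^2))>0$. For larger amplitudes with $F\ge6/5$, Lemma 6(ii) and (16) give circles with the same monotonicity in $\nu$. The two families agree where they overlap.

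Now fix a rational $p/q$ from (a). Let $\mathcal M$ be the set of $(z,N,\sigma,F,\kappa)$ for which $(z,N)$ is a $p/q$ point on one of these attracting circles. The analytic map $\mathcal P^q-\mathrm{id}$, as a function of the point and the parameters, is a submersion on $\mathcal M$. Normal contraction supplies the normal directions, and the positive parameter derivative supplies the tangent direction. Thus $\mathcal M$ is an analytic manifold.

By monotonicity, $\mathcal M$ is a graph over the phase, the amplitude and $\kappa$. Its part over $\mathcal R$ is connected to the orbits of Lemma 7 as follows. First decrease $\kappa$ to $\kappa_1$ with $F$ near $7/4$, which raises $p/(qh)$ into $(1.3,1.4)$. Then decrease the amplitude toward zero. Along this path $F\ge6/5$ and $\kappa$ never increases, so the circles exist throughout.

By Lemma 7, the analytic function $\det(D\mathcal P^q-I)$ is not identically zero on this component of $\mathcal M$. It therefore does not vanish identically on the part over $\mathcal R$, which is parametrized by $(\psi,F,\kappa)$. Outside a discrete set of $\kappa$, it can vanish on a whole $\psi$-circle for only finitely many $F\in[1+\eta,2]$.

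For any other $F$, the value $\sigma(\psi)$ at which $\psi$ is periodic is not constant, because its critical points are exactly the zeros of this determinant. Its range is the segment of the tongue, which therefore has positive length. By analyticity there are only finitely many critical values. At every other value, all $p/q$ points are hyperbolic, and they alternate between attracting and repelling along the circle. The attracting ones give asymptotically stable orbits of (1)–(2).

Taking the union of the exceptional sets over all $p/q$ completes the proof. ∎

## 4. Conclusions

We have proved that the non-ideal Duffing oscillator has infinitely many Arnold tongues focusing at a codimension-2 point. At this point, the softening of the spring and the reaction on the motor combine to make the averaged system integrable. Closed orbits with a whole interval of frequencies coexist there, and each frequency continues along its own curve in the parameter plane.

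Equation (6) gives the position of the point. Without gravity, it reduces to

$$\alpha_*=\sqrt2\,\beta_2+\frac1{3\sqrt2\,\gamma\beta_2},\qquad\varepsilon_*=\frac{\beta_1}{3\gamma\beta_2}.$$

The tori are attracting only above $\varepsilon_*$, so a diagram of attractors displays the tongues as if they started at this point. By (7)–(8), increasing $\alpha$ above the point crosses the tongues $1/q$ with $q$ decreasing by one. This is the order of the period-adding sequence reported in [7].

Proposition 1 holds for all physical parameters, including those of [7]. Theorem 3 is asymptotic. Parts (a) and (b) cover the values $\beta_2=1.5$ and $\Omega=1$ used there, but require large $\gamma$ and small $\gamma\beta_1$. We have not proved that the structure continues to $\gamma=0.1$, and we have not treated the shrimps. For finite $\gamma$, the tongues meet only to the accuracy stated in the theorem.
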